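\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Hn}{\mathbf H_n}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\pF}{p_{\mathrm{Fuj}}}
\newcommand{\pG}{p_{\mathrm{GN}}}
\newcommand{\DH}{\Delta_{\mathrm H}}
\newcommand{\NH}{\nabla_{\mathrm H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\e}{\varepsilon}

\title{The semilinear damped wave equation on the Heisenberg group\\ in the whole super-Fujita range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $u_{tt}-\DH u+u_t=|u|^p$ on the Heisenberg group $\Hn$, whose homogeneous dimension is $Q=2n+2$. Global existence for small data was known for $1+2/Q<p\le Q/(Q-2)$. We prove that, for every $n$ and every $p>1+2/Q$, all small regular data have global weak solutions, and that an open set of data has global positive classical solutions.

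For bounded solutions with arbitrary small data there is a second threshold, $p=n-1$. Such solutions exist globally if $p>1+2/Q$ is larger than $n-1$ or is an even integer. For all other $p<n-1$ there are arbitrarily small data in $\mathcal C_0^\infty$ with no bounded solution on any time interval.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{CP}
\begin{cases}
u_{tt}-\DH u+u_t=|u|^p, & t>0,\ \eta\in\Hn,\\
u(0,\eta)=u_0(\eta),\quad u_t(0,\eta)=u_1(\eta), & \eta\in \Hn,
\end{cases}
\end{equation}
for real-valued $u$ and $p>1$. We ask for which $p$ small data produce solutions that exist for all times.

On $\R^N$ the dividing power is Fujita's exponent $1+2/N$, see \cite{TY,Zh,IT}. Georgiev and Palmieri \cite{GP} carried this result over to $\Hn$. Put
\[
\pF=1+\frac2Q=1+\frac1{n+1},\qquad \pG=\frac Q{Q-2}=1+\frac1n .
\]
They proved that \eqref{CP} has no global weak solution if $1<p\le\pF$, $u_0,u_1\in L^1$ and $\int(u_0+u_1)>0$. They also proved that small data in a Gaussian-weighted energy space have global solutions if $\pF<p\le\pG$.

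Later work treats data in $L^q$ \cite{ITW}, in Sobolev spaces of negative order \cite{DKMR,DA,KMRT}, or with a given decay character \cite{AA}. These papers work at or below the energy level. As far as we know, none of them goes beyond $\pG$ for \eqref{CP}. So the known range of global existence is an interval of length $1/(n(n+1))$.

Here we treat all $p>\pF$, and the answer depends on the notion of solution. For weak solutions, and for suitable positive data, $\pF$ is the only threshold. For bounded solutions with arbitrary small data, the expected statement is true when $n\le2$ and false for every $n\ge3$. We determine its exact range of validity, up to one endpoint.

Finally, we list the ideas taken from other work. The decay rate $2/(p-1)$ for the data is that of Lee and Ni \cite{LN}. Avoiding the low regularity of a power by means of non-vanishing solutions goes back to Cazenave and Naumkin \cite{CN}. The weak solutions are built by convex integration \cite{DS} with concentrated building blocks \cite{BV}. Qu and Zhang \cite{QZ} recently used convex integration for a different, periodic, semilinear wave equation. It is classical that $N/(N-2)$ is a threshold for singular solutions of elliptic and parabolic equations on $\R^N$ \cite{NS,MP}. Loss of regularity at the zeros of a solution was studied in \cite{CDW,PT}. We combine it with the focusing responsible for the $L^q$ bounds of M\"uller and Stein \cite{MS}, see also \cite{MMN}.

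\subsection{The Heisenberg group}

We write $\eta=(z,\tau)$, $z=(x,y)\in\R^{2n}$, and use the group law of \cite{GP}. Thus
\[
X_j=\partial_{x_j}-\tfrac{y_j}2\partial_\tau,\qquad Y_j=\partial_{y_j}+\tfrac{x_j}2\partial_\tau,\qquad \DH=\sum_j(X_j^2+Y_j^2),
\]
and $\NH=(X_j,Y_j)_j$. The dilations are $\delta_r(z,\tau)=(rz,r^2\tau)$. We denote by $|\eta|$ the Carnot--Carath\'eodory distance from $0$, and by $\B(\eta,r)$ the corresponding balls. We put $\langle\eta\rangle=(1+|z|^4+\tau^2)^{1/4}\approx1+|\eta|$. A function is \emph{radial} if it depends on $\eta$ only through $|z|$ and $\tau$.

\subsection{Notations}

Let $L=-\DH$, $P=\partial_t^2+\partial_t+L$ and $P^*=\partial_t^2-\partial_t+L$. As in \cite{GP}, a \emph{weak solution} is a function $u\in L^p_\loc$ such that
\[
\iint uP^*\varphi=\iint|u|^p\varphi+\int(u_0+u_1)\varphi(0)-\int u_0\varphi_t(0)
\]
for all test functions $\varphi$.

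Our Sobolev spaces count $\partial_\tau$ as \emph{one} derivative. With $\Lambda=(1+L-\partial_\tau^2)^{1/2}$ we set
\[
\|f\|_{H^\sigma}=\|\Lambda^\sigma f\|_{L^2},\qquad \|f\|_{H^\sigma_+}=\|(1+L)^{1/2}\Lambda^\sigma f\|_{L^2}.
\]
So $H^0_+\times H^0$ is the energy space. The operators $L$ and $i\partial_\tau$ commute and $|\partial_\tau|\le L$. Hence
\begin{equation}\label{sub}
H^{\sigma+1}\subset H^\sigma_+\subset H^{\sigma+1/2}.
\end{equation}
For $\sigma\ge0$, multiplication by a test function is bounded on both spaces, and $\NH$ maps $H^\sigma_+$ to $H^\sigma$. For functions supported in a fixed compact set, $\|\cdot\|_{H^\sigma}$ is equivalent to the Euclidean norm of $H^\sigma(\R^{2n+1})$. For even $\sigma$ these facts follow from the commutation relations and the ellipticity of $\Lambda^2$. For other $\sigma$ they follow by interpolation.

Fix $\chi\in\mathcal C_0^\infty(\B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $\B(0,1)$. Put $\chi_\eta(\zeta)=\chi(\eta^{-1}\zeta)$ and
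\begin{gather*}
E_\sigma[u](t,\eta)=\|\chi_\eta u(t)\|_{H^\sigma_+}+\|\chi_\eta u_t(t)\|_{H^\sigma},\\
\|(u_0,u_1)\|_{\sigma,a}=\sup_\eta\,\langle\eta\rangle^a\big(\|\chi_\eta u_0\|_{H^\sigma_+}+\|\chi_\eta u_1\|_{H^\sigma}\big),\\
w(t,\eta)=(1+t)^{(a-Q)_+/2}\big(t+\langle\eta\rangle^2\big)^{-a/2}.
\end{gather*}

\section{Main results}

In the first three theorems we assume
\begin{equation}\label{adm}
n\ge1,\qquad p>\pF,\qquad a\ge\frac2{p-1},\qquad a\ne Q .
\end{equation}
Note that $p>\pF$ is equivalent to $2/(p-1)<Q$.

\begin{theorem}\label{weak}
There is $\e_0>0$ such that, if $\|(u_0,u_1)\|_{n+1,a}\le\e_0$, then \eqref{CP} has a global weak solution $u\in\mathcal C^1([0,\infty),L^1_\loc)$. If $p>\pG$, it has infinitely many.
\end{theorem}

Together with the blow-up theorem of \cite{GP}, this gives the Fujita dichotomy for weak solutions for all $n\ge1$ and all $p>1$. The next two theorems provide unique solutions.

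\begin{theorem}\label{strong}
Let $\sigma_n=\max\{\frac32,n-\frac12\}$, and assume one of the following:
\begin{itemize}
\item[(a)] $p\le\pG$ and $\sigma=0$;
\item[(b)] $p>n-1$ and $\sigma_n<\sigma<p+\frac12$;
\item[(c)] $p$ is an even integer and $\sigma>\sigma_n$.
\end{itemize}
If $\e=\|(u_0,u_1)\|_{\sigma,a}$ is small enough, then \eqref{CP} has a unique solution in $\mathcal C([0,\infty),H^\sigma_{+,\loc})\cap\mathcal C^1([0,\infty),H^\sigma_\loc)$, and $E_\sigma[u]\lesssim\e w$. In cases (b) and (c), $u$ is continuous and $|u|\lesssim\e w$.
\end{theorem}

\begin{theorem}\label{pos}
Let $a<Q$ and $\sigma>n+\frac52$. Consider the data with finite norm $\|\cdot\|_{\sigma,a}$ whose linear solution $u^{\mathrm{lin}}$ satisfies $\inf u^{\mathrm{lin}}/w>0$. They form a non-empty open cone $\mathcal O$. If $(f_0,f_1)\in\mathcal O$ and $\e>0$ is small, then the data $\e(f_0,f_1)$ have a global solution $u\in\mathcal C^2$, and $u\approx\e w$.
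\end{theorem}

The last theorem shows that the condition $p>n-1$ in (b) cannot be lowered.

\begin{theorem}\label{blow}
Let $1<p<n-1$, and assume that $p$ is not an even integer. For every $m\in\mathbb N$ and $\delta>0$ there are $u_0,u_1\in\mathcal C_0^\infty(\B(0,1))$, with $\mathcal C^m$ norms at most $\delta$, such that \eqref{CP} has no locally bounded weak solution on $[0,T]\times\Hn$, for any $T>0$.
\end{theorem}

\begin{remark}
Case (a) replaces the Gaussian weight of \cite{GP} by a polynomial one. For $a>Q$ we get $\|u(t)\|_{L^2}\lesssim\e(1+t)^{-Q/4}$, and in cases (b), (c) also $\|u(t)\|_{L^\infty}\lesssim\e(1+t)^{-Q/2}$. The bound $a\ge2/(p-1)$ is optimal. Indeed, with the test functions $\varphi_R$ of \cite{GP}, any global weak solution satisfies $\int(u_0+u_1)\varphi_R(0)\lesssim R^{Q-2/(p-1)}$. This fails for $u_0+u_1=\e\langle\eta\rangle^{-a}$ if $a<2/(p-1)$.
\end{remark}

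\begin{remark}
Two questions are left open. The first is boundedness at the endpoint $p=n-1$, when this number is odd. The second is whether all small smooth data have global \emph{finite energy} solutions when $\pG<p\le n-1$ and $p$ is not even. We do not claim finite energy for the solutions of Theorem \ref{weak}, and Theorem \ref{blow} excludes only bounded solutions.
\end{remark}

Section \ref{over} describes the method. Sections \ref{ineq} and \ref{lin} contain the nonlinear and the linear estimates. Theorems \ref{strong} and \ref{pos} are proved in Section \ref{ge}, Theorem \ref{weak} in Section \ref{ws}, and Theorem \ref{blow} in Section \ref{bu}.

\section{Overview of the approach}\label{over}

The solution of $Pu=F$ with data $(u_0,u_1)$ is
\[
u(t)=D(t)(u_0+u_1)+D'(t)u_0+P^{-1}F,\qquad P^{-1}F=\int_0^tD(t-s)F(s)\,ds,
\]
where
\[
D(t)=\frac{e^{t\mu_+(L)}-e^{t\mu_-(L)}}{\mu_+(L)-\mu_-(L)},\qquad \mu_\pm(\lambda)=-\tfrac12\pm\sqrt{\tfrac14-\lambda}.
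\]
By the spectral theorem, on bounded time intervals
\begin{equation}\label{en}
\|P^{-1}F(t)\|_{H^\sigma_+}+\|\partial_tP^{-1}F(t)\|_{H^\sigma}\lesssim\int_0^t\|F(s)\|_{H^\sigma}\,ds .
\end{equation}

Waves travel with speed at most one \cite{Me}. That is, $u(t,\eta)$ depends only on the data and on $F$ in the cone $\{(s,\zeta):|\zeta^{-1}\eta|\le t-s\}$. The analogous statements hold backwards in time and for $P^*$. So the formula for $u$ makes sense for $L^2_\loc$ data and sources. By duality it represents every weak solution with $|u|^p\in L^2_\loc$.

Apply \eqref{en} with $\sigma=0$ to sources cut off to a cone, and use Gronwall's lemma. This shows that locally bounded weak solutions of \eqref{CP} are unique and propagate with speed at most one. If $p\le\pG$, the Sobolev embedding $H^0_+\subset L^{2p}$ gives the same conclusion for solutions of locally finite energy.

The value $n-1$ arises as follows. If $u$ vanishes on a piece of a backward light cone, then $|u|^p$ has a singularity of order $p$ there. This produces a singularity of order $p+1$ in $u$. At the vertex, focusing in $2n+1$ space dimensions costs $n$ derivatives. So $u$ should be bounded when $p+1>n$ and unbounded when $p+1<n$.

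\section{Embedding and composition inequalities}\label{ineq}

\begin{lemma}\label{emb}
If $\sigma>\sigma_n$, then $H^\sigma_{+,\loc}$ embeds into the continuous functions.
\end{lemma}

\begin{proof}
For $n=1$ this is the Euclidean embedding in $\R^3$. Let $n\ge2$. In the coordinates $(x,y,\tau+\frac12x\cdot y)$ we have $X_j=\partial_{x_j}$. So a compactly supported $f\in H_+^\sigma$ satisfies $(1+\xi_1^2+\xi_2^2)^{1/2}(1+|\xi|)^\sigma\hat f\in L^2$. The reciprocal of this weight belongs to $L^2(\R^{2n+1})$ when $2\sigma>2n-1$. Hence $\hat f\in L^1$.
\end{proof}

The threshold $p+\frac12$ in the next lemma is known, see \cite{Ka,PT}. We prove the version that we need.

\begin{lemma}\label{comp}
Let $\frac32<\sigma<p+\frac12$, $s>\sigma$ and $s\ge2$. For real $f$ on $\R^N$,
\[
\||f|^p\|_{H^\sigma(\R^N)}\lesssim\|f\|_{L^\infty}^{p-1}\|f\|_{H^s(\R^N)} .
\]
Moreover, if $f\in L^\infty\cap H^r$ with $0<r<s$, then $|f|^p\in H^{r'}$ for all $r'<r\sigma/s$, with bounds depending only on the norms of $f$.
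\end{lemma}

\begin{proof}
The square of the $H^\sigma(\R^N)$ norm is equivalent to the sum, over the coordinate directions, of the integrals of the squared $H^\sigma$ norms on lines. So we may take $N=1$ and $\|f\|_{L^\infty}=1$. After increasing $\sigma$ slightly to a non-integer value, it suffices to prove
\[
\|\Delta_h^k|f|^p\|_{L^2}\lesssim h^\sigma\|f\|_{H^s},\qquad 0<h<1,\quad k=\lceil\sigma\rceil,
\]
where $\Delta_h^k$ is the $k$-th difference.

Let $g$ be a smooth truncation of $f$ to frequencies $\lesssim1/h$. Then $\|g\|_{L^\infty}\lesssim1$ and
\[
\|f-g\|_{L^2}+h^k\|g^{(k)}\|_{L^2}\lesssim h^\sigma\|f\|_{H^s}.
\]
So we may replace $|f|^p$ by $|g|^p=\sum_\mu\mu^{-p}G(\mu g)$. Here $G$ is smooth and supported in $\{\frac12\le|x|\le2\}$, and $\mu\gtrsim1$ is dyadic. By the chain rule and Young's inequality,
\[
|\Delta_h^kG(\mu g)(x)|\lesssim\sum_{j=1}^k\min\{1,A_j(x)\},\qquad
A_j(x)=h^{k-1}\int_x^{x+kh}\mathbf 1_{\{|\mu g|\le2\}}|\mu g^{(j)}|^{k/j}.
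\]
For $j<k$ we use $\min\{1,A_j\}^2\le A_j^{2\sigma/k}$ and Jensen's inequality, noting that $1\le2\sigma/k\le2$. This gives
\[
\|\Delta_h^kG(\mu g)\|_{L^2}^2\lesssim h^{2\sigma}\sum_{j<k}\mu^{2\sigma/j}\int_{|\mu g|\le2}|g^{(j)}|^{2\sigma/j}+h^{2k}\mu^2\|g^{(k)}\|_{L^2}^2 .
\]
The Gagliardo--Nirenberg inequality states that $\int|g^{(j)}|^{2\sigma/j}\lesssim\|g\|_{L^\infty}^{2\sigma/j-2}\|g\|_{H^\sigma}^2$ for $1\le j\le\sigma$. Since $\sigma\ge\frac32$, all terms with $j\ge2$ are therefore $\lesssim h^{2\sigma}\mu^{2\sigma-1}\|f\|_{H^s}^2$.

For $j=1$ we integrate by parts:
\[
\int\frac{|g'|^{2\sigma}}{1+\mu^2g^2}=-\frac{2\sigma-1}\mu\int\arctan(\mu g)\,|g'|^{2\sigma-2}g''\lesssim\mu^{-1}\|g\|_{H^s}^2 .
\]
If $\sigma\ge2$, the last step uses $\|g'\|_{L^{2\sigma}}^{2\sigma-2}\|g''\|_{L^\sigma}\lesssim\|g\|_{H^\sigma}^2$. If $\sigma<2$, it uses the Cauchy--Schwarz inequality and $\int|g'|^{4\sigma-4}\le\int(|g'|^2+|g'|^4)\lesssim\|g\|_{H^2}^2$. So this term obeys the same bound as the others. The first claim follows, because $\sum_\mu\mu^{\sigma-1/2-p}<\infty$.

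For the second claim, split $f$ at frequency $R^{\sigma/s}$. Apply the first claim to the low part, and the Lipschitz bound for $|\cdot|^p$ to the remainder. The part of $|f|^p$ with frequencies above $R$ then has $L^2$ norm $O(R^{-r\sigma/s})$.
\end{proof}

\section{Estimates for the linear problem}\label{lin}

Let $K_t(\eta)=(1+t)^{-Q/2}\big(1+|\eta|^2/(1+t)\big)^{-a-Q}$, and write $K_tf(\eta)=\int K_t(\zeta^{-1}\eta)f(\zeta)\,d\zeta$. We use Hulanicki's theorem \cite{Hu}, \cite[Section 4.5]{FR}: the map sending $m$ to the convolution kernel of $m(L)$ is continuous from $\mathcal S([0,\infty))$ to $\mathcal S(\Hn)$. Fix $\beta\in\mathcal C_0^\infty([0,\frac18))$ equal to $1$ near $0$.

\begin{proposition}\label{linest}
If $Pv=0$ and $\sigma\ge0$, then $E_\sigma[v](t,\cdot)\lesssim K_t\big(E_\sigma[v](0,\cdot)\big)$.
\end{proposition}

\begin{proof}
By a continuous partition of unity, it suffices to take data supported in $\B(\zeta,1)$, of norm one in $H^\sigma_+\times H^\sigma$, and to prove $E_\sigma[v](t,\eta)\lesssim K_t(\zeta^{-1}\eta)$. The left side vanishes unless $|\zeta^{-1}\eta|\le t+3$, so we assume this inequality.

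By the spectral theorem, $(1-\beta(L))(v,v_t)$ has norm $O(e^{-ct})$ in $H_+^\sigma\times H^\sigma$. In our region, $e^{-ct}\lesssim K_t(\zeta^{-1}\eta)$.

On the support of $\beta$ the functions $\mu_\pm$ are smooth, $\mu_+(\lambda)\le-\lambda$ and $\mu_-\le-\frac12$. Hence, for $j\le2$, we have $\beta(L)\partial_t^jD(t)=m_{j,t}((1+t)L)$ with $m_{j,t}$ bounded in $\mathcal S([0,\infty))$. By Hulanicki's theorem and homogeneity, the kernels of these operators and all their left-invariant derivatives are $O(K_t)$. This bounds the low frequency part.
\end{proof}

\begin{lemma}\label{wt}
Under \eqref{adm} we have
\[
K_tw(s)\lesssim w(t+s),\qquad \int_0^tK_{t-s}\big(w(s)^p\big)\,ds\lesssim w(t).
\]
\end{lemma}

\begin{proof}
If $t\le s$, the first bound follows from
\[
w(s,\zeta)\lesssim w(s,\eta)\big(1+|\zeta^{-1}\eta|^2/(1+s)\big)^{a/2}.
\]
Let $t>s$. Where $|\zeta|^2\ge1+t$ we have $w(s,\zeta)\lesssim w(t,\zeta)$, and the previous case applies. Where $|\zeta|^2\le1+t$ we have $K_t(\zeta^{-1}\eta)\lesssim K_t(\eta)$. This region contributes $\lesssim K_t(\eta)(1+t)^{(Q-a)_+/2}\lesssim w(t,\eta)$.

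We turn to the second bound. If $a>Q$, then $w(s)^p\le(1+s)^{-Q(p-1)/2}w(s)$, and the factor in front is integrable. If $a<Q$, then $w(s)^p\le(s+\langle\eta\rangle^2)^{-a/2-1}$. On $[t/2,t]$ we use $w(s)^p\le w(s)/(1+s)$. On $[0,t/2]$ we use $K_{t-s}\approx K_t$ and $\int_0^\infty w(s)^p\,ds\lesssim w(0)$. In each case the first bound completes the proof.
\end{proof}

By Duhamel's formula, these two results give the following. If $Pu=F$, $\|(u_0,u_1)\|_{\sigma,a}\le\e$ and $\|\chi_\eta F(t)\|_{H^\sigma}\le\e'w(t,\eta)^p$, then
\begin{equation}\label{main}
E_\sigma[u]\le C_1(\e+\e')\,w .
\end{equation}

\section{Global existence: proofs of Theorems \ref{strong} and \ref{pos}}\label{ge}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $\mathcal X$ be the set of functions with $E_\sigma[u]\le2C_1\e w$. The weight $w(t,\cdot)$ is comparable to a constant on balls of fixed radius. Therefore, for $u,v\in\mathcal X$,
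\begin{equation}\label{nl}
\begin{split}
\|\chi_\eta|u|^p\|_{H^\sigma}&\lesssim(\e w)^p,\\
\|\chi_\eta(|u|^p-|v|^p)\|_{L^2}&\lesssim\e^{p-1}w^p\,\sup\big(E_0[u-v]/w\big).
\end{split}
\end{equation}
In case (a) this follows from H\"older's inequality and $H^0_+\subset L^{2p}$. In cases (b) and (c), Lemma \ref{emb} gives $|u|,|v|\lesssim\e w$, and hence the second bound. In case (b) the first bound follows from \eqref{sub} and Lemma \ref{comp} with $s=\sigma+\frac12$. In case (c) it follows from the product estimate in $H^\sigma\cap L^\infty$.

By \eqref{main} and \eqref{nl}, for small $\e$ the map $u\mapsto u^{\mathrm{lin}}+P^{-1}|u|^p$ sends $\mathcal X$ into itself. It is a contraction for the distance $\sup E_0[u-v]/w$, for which $\mathcal X$ is complete by weak lower semicontinuity. The fixed point has the stated continuity in time by Duhamel's formula. Uniqueness was shown in Section \ref{over}.
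\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
The cone $\mathcal O$ is open by \eqref{main} and Lemma \ref{emb}. To see that it is not empty, let $g=\langle\eta\rangle^{-a}$ and $\Psi(t)=\beta(L)e^{t\mu_+(L)}g$. Then $P\Psi=0$. We can write $\Psi(t)=m_t((1+t)L)g$, where $m_t\to e^{-\lambda}$ in $\mathcal S([0,\infty))$ as $t\to\infty$. Hulanicki's theorem and Lemma \ref{wt} give $E_\sigma[\Psi]\lesssim w$ and
\[
|\Psi(t)-e^{-(1+t)L}g|\le o(1)\,w(t).
\]
The heat kernel at time $1+t$ is positive, and is $\gtrsim(1+t)^{-Q/2}$ on $\B(0,\sqrt{1+t})$. Hence $e^{-(1+t)L}g\gtrsim w(t)$. So $\Psi\gtrsim w$ for $t\ge t_0$, and $(\Psi,\Psi_t)(t_0)\in\mathcal O$.

Now let $(f_0,f_1)\in\mathcal O$ have norm one and linear solution $\ge2cw$. We repeat the previous proof in $\{u\in\mathcal X:u\ge c\e w\}$. On the support of $\chi_\eta$, the function $u/(\e w(t,\eta))$ takes values in a fixed compact subset of $(0,\infty)$, where the power function is smooth. So \eqref{nl} holds by Moser's estimate, for every $p$. The lower bound is preserved because $|P^{-1}|u|^p|\lesssim\e^pw$. The Sobolev embedding and the equation give $u\in\mathcal C^2$.
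\end{proof}

\section{Weak solutions: proof of Theorem \ref{weak}}\label{ws}

For $p\le\pG$ we apply Theorem \ref{strong}(a). From now on $p>\pG$, which means that
\[
\gamma=Q-\frac{2p}{p-1}\in(0,Q).
\]
Choose $C_p$ so that, for $|v|\le A$ and $V\ge0$,
\begin{equation}\label{el}
\tfrac12V^p-C_AV\le|v+V|^p-|v|^p\le C_pV^p+C_AV ,
\end{equation}
where $C_A$ depends on $A$ and $p$.

\begin{lemma}\label{bub}
There are $c,C_0>0$, depending only on $n$ and $p$, with the following property. Given $b,A'>0$, for all small $r$ there is $0\le Z\in\mathcal C_0^\infty(\B(0,2r))$ such that
\[
LZ\ge C_pZ^p+A'Z-C_0b,\qquad \int Z^p\ge cbr^Q,\qquad\int Z\lesssim br^{Q+2}.
\]
\end{lemma}

\begin{proof}
Fix $\kappa>0$ with $\kappa\le(Q-2)p-Q$ and $\kappa<(2+\kappa)\gamma/Q$. Let $f=c_1\langle\eta\rangle^{-Q-\kappa}$. Let $Z_1$ be the convolution of $f$ with the fundamental solution of $L$, a positive multiple of $(|z|^4+16\tau^2)^{-(Q-2)/4}$ \cite{Fo}. Then $Z_1$ is smooth, and
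\[
LZ_1=f,\qquad Z_1\approx c_1\langle\eta\rangle^{2-Q},\qquad|\NH Z_1|\lesssim c_1\langle\eta\rangle^{1-Q}.
\]
We fix $c_1$ so small that $2C_pZ_1^p\le f$.

Define $\rho$ by $\rho^\gamma=br^Q$, so that $\rho/r\to0$ as $r\to0$. Put
\[
Z_\rho=\rho^{-2/(p-1)}Z_1\circ\delta_{1/\rho},\qquad Z=(\chi\circ\delta_{1/r})\,Z_\rho .
\]
By scaling, $2C_pZ_\rho^p\le LZ_\rho$. On $\B(0,2r)$ we have $Z_\rho/LZ_\rho\lesssim r^{2+\kappa}\rho^{-\kappa}$, which tends to $0$ by the choice of $\kappa$. So $2A'Z_\rho\le LZ_\rho$ there for small $r$.

For $|\eta|\approx r$ we have $Z_\rho+r|\NH Z_\rho|\lesssim\rho^\gamma r^{2-Q}=br^2$. Hence the terms in which $L$ falls on the cut-off are bounded by $C_0b$. Finally, $\int Z^p\approx\rho^\gamma$ and $\int Z\lesssim\rho^\gamma r^2$.
\end{proof}

\begin{lemma}\label{step}
Let $O\subset\R\times\Hn$ be a bounded open box. Let $v$ be bounded and continuous on $O$, and suppose that $R=Pv-|v|^p$ is continuous, positive and integrable on $O$. For every $\delta>0$ there is $V\in\mathcal C_0^\infty(O)$ such that $R'=P(v+V)-|v+V|^p>0$ and
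\[
\int_OR'\le(1-c')\int_OR,\qquad\int_O|V|^p\le3\int_OR,\qquad\|V\|_{\mathcal C^1_tL^1_\eta}\le\delta .
\]
Here $c'>0$ depends only on $n$ and $p$.
\end{lemma}

\begin{proof}
Let $A=\sup|v|$. Choose finitely many disjoint closed boxes $I_j\times U_j\subset O$ such that, with $R_j=\min_{I_j\times U_j}R$,
\[
\sum_jR_j|I_j||U_j|\ge\tfrac12\int_OR.
\]
Take $\vartheta_j\in\mathcal C_0^\infty(I_j)$ with $0\le\vartheta_j\le1$, equal to $1$ on half of $I_j$, and such that $\vartheta_j''+\vartheta_j'\ge-A_j\vartheta_j$ for some $A_j$. A bump that behaves like $e^{-1/t}$ at the ends of its support has this property.

Let $Z_j$ be given by Lemma \ref{bub} with $b=R_j/(2C_0)$ and $A'=A_j+C_A$. For small $r$, the box $U_j$ contains $\approx|U_j|r^{-Q}$ disjoint balls $\B(\eta_{ij},2r)$. Set
\[
V(t,\eta)=\sum_{i,j}\vartheta_j(t)Z_j(\eta_{ij}^{-1}\eta).
\]
On $I_j\times U_j$ we have $PV\ge C_pV^p+C_AV-R_j/2$. So $R'\ge R/2>0$ by \eqref{el}. Moreover $\int V^p\ge4c'\int R$ and $\|V\|_{\mathcal C_t^1L^1_\eta}=O(r^2)$. Since $\int PV=0$, \eqref{el} also gives
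\[
0<\int R'\le\int R-\tfrac12\int V^p+O(r^2).
\]
The claims follow for small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $v$ solve $Pv=\e_0w^p$ with data $(u_0,u_1)$. By \eqref{main} and Lemma \ref{emb}, $v$ is continuous and $|v|\lesssim\e_0w$. So $R=\e_0w^p-|v|^p>0$ if $\e_0$ is small.

Tile $(0,\infty)\times\R^{2n+1}$, up to a null set, by open unit boxes $O$. In each box we iterate Lemma \ref{step} with summable values of $\delta$. The residuals tend to zero geometrically in $L^1(O)$. Hence the sum of the perturbations converges in $L^p$, and in $\mathcal C^1_tL^1_\eta$, to a function $V^O$. Passing to the limit,
\[
PV^O=\mathbf 1_O\big(|v+V^O|^p-|v|^p-R\big)\quad\text{in }\mathcal D'(\R\times\Hn),
\]
and $V^O=0$ for $t\le0$. The tiling is locally finite, so $u=v+\sum_OV^O$ is a weak solution with the given data.

The norm $\|u-v\|_{\mathcal C^1_tL^1_\eta}$ can be made as small as we wish. It is never zero, because $v$ is not a solution. So there are infinitely many solutions.
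\end{proof}

\section{Blow-up: proof of Theorem \ref{blow}}\label{bu}

In this section $1<p<n-1$, and $p$ is not an even integer.

\begin{proposition}\label{infl}
Let $T>0$ be small, and let $M,m,\delta>0$. There are data in $\mathcal C_0^\infty(\B(0,3T))$, with $\mathcal C^m$ norms at most $\delta$, for which no weak solution on $[0,2T]\times\Hn$ satisfies $|u|\le M$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{blow}]
Let $T_k=2^{-k}T_0$ with $T_0$ small. Choose disjoint balls $\B(\eta_k,10T_k)$ in $\B(0,\frac12)$. Translate to $\eta_k$ the data of Proposition \ref{infl} with $T=T_k$ and $M=k$, chosen so that the translates have $\mathcal C^{m+k}$ norms at most $2^{-k}\delta$. Let $(u_0,u_1)$ be their sum over $k\ge1$.

A locally bounded solution $u$ has compact support in space, and hence is bounded. For $t\le2T_k$ it vanishes where $5T_k<|\eta_k^{-1}\eta|<8T_k$. For large $k$, its restriction to $\B(\eta_k,6T_k)$ is therefore a solution with the $k$-th data that is bounded by $k$. This is a contradiction.
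\end{proof}

The rest of the section proves Proposition \ref{infl}. After a translation in time, we work on $[-2\ell,T]$, with $0<\ell<T/8$ chosen below. The operator $P^{-1}$ now refers to zero data at $t=-2\ell$.

\subsection{The backward light cone}

We recall the geometry of $\varrho(\eta)=|\eta|$, see \cite[Chapter 13]{ABB}. Let $\gamma_\omega$ be the unit speed geodesic from $0$ with initial covector $\omega=(\omega',\theta)\in S^{2n-1}\times\R$. The map $(s,\omega)\mapsto\gamma_\omega(s)$ is a diffeomorphism from $\{s>0,\ |\theta|s<2\pi\}$ onto $\{z\ne0\}$. On this set $\varrho$ is smooth, $\varrho(\gamma_\omega(s))=s$, $|\NH\varrho|=1$, and the covector of $\gamma_\omega$ is $d\varrho$. For $\theta=0$ the geodesics are horizontal half-lines.

Put
\[
\phi=T-t-\varrho,\qquad\mathcal C=\{\phi\ge0\},\qquad\Gamma=\{\phi=0\}.
\]
We use $(t,\phi,\omega)$ as coordinates near $\Gamma\cap\{-T/2\le t<T,\ |\theta|\le2\}$. Derivatives in $t$ and $\omega$ in these coordinates are called \emph{tangential}. The tangential time derivative is $\mathsf D=\partial_t-\NH\varrho\cdot\NH$. Since $|\NH\varrho|=1$, the product rule gives
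\begin{equation}\label{P}
P=-\mathcal T\partial_\phi+P_2,\qquad\mathcal T=2\mathsf D+1-\DH\varrho ,
\end{equation}
where $P_2$ has smooth coefficients and contains only tangential derivatives.

\begin{lemma}\label{gou}
Let $t_*<T$. Let $g$ be a smooth radial function on $\Gamma\cap\{t\ge-T/2\}$, supported in $\{t\le t_*,\ |\theta|\le1\}$. There is a smooth radial solution of $Pv=0$ with $v=g$ on $\Gamma$ and $v=0$ in $\mathcal C\cap\{t\ge t_*\}$.
\end{lemma}

\begin{proof}
By \eqref{P}, the coefficients of a formal solution $g+\sum_{j\ge1}g_j(t,\omega)\phi^j$ satisfy successive ordinary differential equations in $t$. We solve them with $g_j=0$ for $t\ge t_*$. Borel's lemma gives a smooth $v_0$ with this expansion, vanishing for $t\ge t_*$. Then $Pv_0$ vanishes to infinite order on $\Gamma$, so $\mathbf 1_{\mathcal C}Pv_0$ is smooth.

Let $v_1$ solve $Pv_1=\mathbf 1_{\mathcal C}Pv_0$ and vanish for $t\ge t_*$. It is smooth and supported in $\mathcal C$, so it vanishes on $\Gamma$. Let $v$ be the linear solution with the data of $v_0-v_1$ at $t=-T/2$. Then $v=v_0-v_1$ in $\mathcal C$.
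\end{proof}

\subsection{A solution that vanishes on a piece of the cone}

Let $h_+(t)$ be smooth and non-decreasing, zero exactly for $t\le0$, and equal to $1$ for $t\ge T/2$. Adding $1$ to a solution from Lemma \ref{gou}, we get a radial linear solution $B_+$ with
\[
B_+=h_+(t)\ \text{ on }\Gamma\cap\{|\theta|\le\tfrac12\},\qquad B_+=1\ \text{ in }\mathcal C\cap\{t\ge T/2\}.
\]
By \eqref{P}, the slope $q=\partial_\phi B_+|_\Gamma$ satisfies $\mathcal Tq=h_+''+h_+'$ for $|\theta|<\frac12$, and $q=0$ for $t\ge T/2$. On a ray with $\theta=0$, let $y>0$ solve $2y'=(1-\DH\varrho)y$. Then
\[
-2y(0)q(0)=\int_0^{T/2}y\,(h_+''+h_+')\,dt=\frac12\int_0^{T/2}h_+'\,y\,(1+\DH\varrho)\,dt .
\]
By homogeneity, $\DH\varrho=c_n/(T-t)$ on this ray. For small $T$ the factor $1+\DH\varrho$ therefore has a strict constant sign, and $q(0)\ne0$. Let $\iota$ be the sign of $q(0)$. Choose $\theta_0<T/4$ so that $\iota\partial_\phi B_+>0$ whenever $|t|,|\phi|,|\theta|\le\theta_0$.

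Define
\begin{align*}
\Omega&=\{-2\ell\le t\le0,\ 0\le\phi\le\theta_0,\ |\theta|\le\theta_0\},\\
\Sigma&=\Gamma\cap\{-\ell\le t\le0,\ |\theta|\le\theta_0/2\}.
\end{align*}
Let $\mathcal K\subset\mathcal C$ be the union of the backward cones, down to $t=-2\ell$, with vertices in $\Sigma$. We fix $\ell<\theta_0/2$ so small that $\mathcal K\subset\Omega\cap\{\phi<\theta_0,\ |\theta|<\theta_0\}$.

Let $h_-(t)=e^{1/(t+\ell)}$ for $t<-\ell$, and $h_-=0$ otherwise. Lemma \ref{gou} gives a solution $B_-$ equal to $h_-$ on $\Gamma\cap\{|\theta|\le\frac12\}$ and to $0$ in $\mathcal C\cap\{t\ge-\ell\}$. For small $c>0$, the solution $B=B_++\iota cB_-$ has the following properties:
\begin{itemize}
\item[(B1)] $\iota B=ch_-(t)+\phi\,b$ in $\Omega$, with $b$ smooth and positive;
\item[(B2)] on $\Gamma\cap\{|\theta|\le\theta_0\}$, $B$ vanishes exactly for $-\ell\le t\le0$;
\item[(B3)] $B=1$ in $\mathcal C\cap\{t\ge T/2\}$.
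\end{itemize}

We now correct $B$ so that the nonlinear solution almost vanishes on $\Sigma$. Let $\mathcal A$ be the algebra of radial functions on $\Omega$ that are smooth outside $\{\phi=0,\ t\ge-\ell\}$ and whose tangential derivatives of all orders are continuous on $\Omega$. Fix a smooth cut-off $\chi_0(\phi,\theta)$ on $\Omega$, equal to $1$ on $\mathcal K$ and to $0$ near $\phi=\theta_0$ and near $|\theta|=\theta_0$. Products with $\chi_0$ are extended by zero outside $\Omega$.

\begin{lemma}\label{corr}
For each $F\in\mathcal A$ there is a smooth radial solution of $Pv=0$ such that $P^{-1}(\chi_0F)-v=\phi V$ on $\Omega$, with $V\in\mathcal A$.
\end{lemma}

\begin{proof}
Let $Z=P^{-1}(\chi_0F)$. Let $\mathcal I$ invert $-\mathcal T\partial_\phi$, by integrating first in $t$ from $-2\ell$ and then in $\phi$ from $0$. It preserves $\mathcal A$ and the support in $\theta$. It gains one continuous derivative in $\phi$, together with all tangential derivatives of it. Put
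\[
G_0=\chi_0F,\qquad G_{j+1}=-P_2\mathcal IG_j,\qquad Z_N=\sum_{j<N}\mathcal IG_j .
\]
Then $Z_N,\partial_\phi Z_N\in\mathcal A$, and $PZ_N=\chi_0F-G_N$ with $G_N\in\mathcal C^N$.

Cut $Z_N$ off in $\phi$, without changing it near $\phi=0$. In $\mathcal C\cap\{t\le0\}$, the difference $Z-Z_N$ then solves a linear problem with smooth data and a $\mathcal C^N$ source. Extend the data and the source across $\Gamma$ and apply the energy estimate. This gives $Z-Z_N\in\mathcal C^{N'}$, where $N'\to\infty$ as $N\to\infty$. Hence $Z,\partial_\phi Z\in\mathcal A$.

In particular $Z$ has a smooth trace on $\Gamma\cap\Omega$. Lemma \ref{gou} gives $v$ with the same trace there. Finally, $V=\int_0^1\partial_\phi(Z-v)(t,s\phi,\omega)\,ds$ belongs to $\mathcal A$.
\end{proof}

We define $V_j\in\mathcal A$ and $v_j$ recursively for $j\ge1$. Let $F_j$ be the coefficient of $\mu^j$ in the formal expansion of
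\[
|B|^p\Big(1+\sum_{i\ge1}\mu^iV_i\,\phi/B\Big)^p .
\]
It involves only $V_1,\dots,V_j$. By (B1) we have $\phi\lesssim|B|$, and every tangential derivative of $B$ is $O(|B|^{1-\nu})$ for each $\nu>0$. So every tangential derivative of $F_j$ is $O(|B|^{p-\nu})$, and $F_j\in\mathcal A$. We obtain $V_{j+1}$ and $v_{j+1}$ by applying Lemma \ref{corr} to $F_j$.

Fix a large $J$, to be specified below. For small $\e>0$ put
\[
\mu=\e^{p-1},\qquad B_\e=B-\sum_{j=1}^J\mu^jv_j,\qquad U=B+\sum_{j=1}^J\mu^j\phi V_j .
\]
Then $U=0$ on $\Sigma$, and $U$ is Lipschitz on $\Omega$ uniformly in $\e$. In $\mathcal K$ we have
\begin{equation}\label{app}
U=B_\e+P^{-1}\big(\mu|U|^p+O(\mu^{J+1})\big).
\end{equation}

Multiply the data of $B$ and of the $v_j$ at $t=-2\ell$ by a radial cut-off, equal to $1$ on $\B(0,2T)$ and supported in $\B(0,3T)$. This changes nothing in $\mathcal C$, and we keep the same notation. Our data are
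\[
\e\,(B_\e,\partial_tB_\e)\big|_{t=-2\ell}.
\]
They tend to zero in $\mathcal C_0^\infty$ as $\e\to0$.

\subsection{Estimates for a bounded solution}

Suppose that, along a sequence $\e\to0$, these data have solutions with $|u|\le M$ on $[-2\ell,T]\times\Hn$. We shall reach a contradiction. Implicit constants may depend on everything except $\e$.

By uniqueness, $u$ is radial and supported in a fixed compact set. Write
\[
u/\e=B_\e+W,\qquad W=\mu P^{-1}|u/\e|^p,\qquad |W|\lesssim\e^{-1}.
\]
By (B3) there is a smooth cut-off $\kappa$, equal to $1$ near $\mathcal C\cap\{t\ge T/2\}$, on whose support $B_\e\ge\frac12$ for small $\e$.

\begin{lemma}\label{apr}
There are $\alpha>p$ and $\nu>0$, depending only on $n$ and $p$, such that:
\begin{itemize}
\item[(i)] $W(t)=O(\mu)$ in $\mathcal C^\alpha$ on compact subsets of $\{z\ne0\}$, uniformly in $t$;
\item[(ii)] $\|\kappa(|u/\e|^p-|B_\e|^p)(t)\|_{H^\sigma}\lesssim\e^\nu$ for $t\ge T/2$ and every $\sigma<p+\frac12$;
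\item[(iii)] $u/\e=O(\mu^{2J/(2n+3)})$ at each fixed point of $\Sigma$ with $t<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $s=\max\{2,p+\frac12\}$ and $\sigma_0$ with $\max\{\frac32,p\}<\sigma_0<p+\frac12$. Then $\sigma_0<s<\sigma_0+\frac12$.

By \eqref{sub} and \eqref{en}, $W\in L^\infty_tH^{1/2}$. If $W\in L^\infty_tH^r$ with $r<s$, the second part of Lemma \ref{comp} gives $W\in L^\infty_tH^{r''}$ for all $r''<r\sigma_0/s+\frac12$. Since $r\sigma_0/s+\frac12-r\ge\frac12-(s-\sigma_0)>0$, finitely many steps give $W\in L^\infty_tH^s$.

Fix $t$. On a line parallel to a coordinate axis, let $N$ be the $H^s(\R)$ norm of $W$. On that line $|W|\lesssim\min\{N,\e^{-1}\}$. For $\sigma_0\le\sigma<p+\frac12$, Lemma \ref{comp} yields
\begin{equation}\label{line}
\big\||B_\e+W|^p\big\|_{H^\sigma(\R)}\lesssim1+N+\min\{N,\e^{-1}\}^{p-1}N\lesssim1+\mu^{-1}N .
\end{equation}
Square this and integrate over the lines that meet the support. We get $\mu\||u/\e|^p\|_{H^{\sigma_0}}\lesssim\mu+\|W\|_{H^s}$. Now \eqref{en}, \eqref{sub} and Gronwall's lemma give
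\begin{equation}\label{W}
\|W(t)\|_{H_+^{\sigma_0}}\lesssim\mu .
\end{equation}

(i) Since $W$ is radial,
\[
\sum_j(x_jX_j+y_jY_j)W=|z|\,\partial_{|z|}W,\qquad\sum_j(x_jY_j-y_jX_j)W=\tfrac12|z|^2\partial_\tau W .
\]
So away from $z=0$, as a function of the two variables $(|z|,\tau)$, $W$ is $O(\mu)$ in $H^{\sigma_0+1}$. This space embeds in $\mathcal C^\alpha$ for $\alpha<\sigma_0$.

(ii) We may assume $\sigma\ge\sigma_0$. On lines where $N$ is below a small constant, $B_\e+W\ge\frac14$ on the support of $\kappa$. There Moser's estimate bounds the $H^\sigma(\R)$ norm in question by $CN$. On the other lines, \eqref{line} bounds it by $C\mu^{-1}\e^\nu N^{1+\nu}$, for any $0<\nu\le p-1$.

Regard $N$ as a function of the $2n$ transversal variables. For small $\nu$, the Sobolev embedding in these variables and \eqref{W} give
\[
\|N\|_{L^2}+\|N\|_{L^{2+2\nu}}\lesssim\|W\|_{H^{\sigma_0+1/2}}\lesssim\mu .
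\]
So the norm in (ii) is $\lesssim\mu+\e^\nu\mu^\nu\lesssim\e^\nu$.

(iii) Let $e=u/\e-U$. We have $\mu\big||u/\e|^p-|U|^p\big|\lesssim|e|$. By \eqref{app}, finite speed of propagation, \eqref{en} and Gronwall's lemma, the $L^2$ norm of $e$ on each time slice of $\mathcal K$ is $O(\mu^{J+1})$. For $-\ell\le t<0$ this slice contains $\{0\le\phi\le|t|,\ |\theta|\le\theta_0/2\}$, and on it $e$ is uniformly Lipschitz by (i). Interpolating between these two bounds in dimension $2n+1$, and using $U=0$ on $\Sigma$, we get (iii).
\end{proof}

\subsection{The test function}

We use Lax's geometric optics construction \cite{La}. Let $H(\eta,\xi)$ be the square root of the principal symbol of $L$. Write $\xi=\rho\omega$. The function $H$ is smooth near the compact set $\{\eta=0,\ 1\le\rho\le2,\ |\theta|\le1\}$. So, for small $T$, the problem
\[
\partial_t\varphi=H(\eta,\nabla_\eta\varphi),\qquad\varphi|_{t=T}=\eta\cdot\xi
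\]
has a smooth solution for these $\xi$, for $|t|\le T$, and for $\eta$ in a fixed neighbourhood of $0$. It is homogeneous of degree one in $\xi$, the matrix $\partial_\eta\partial_\xi\varphi$ is invertible, and $\nabla_\eta\varphi\ne0$. Moreover $\nabla_\xi\varphi=0$ exactly when $\eta=\gamma_\omega(T-t)$, and there $\nabla_\eta\varphi=\rho\,d\varrho$ if $t<T$.

The transport equations give an amplitude $\mathsf a\sim\sum_j\lambda^{-j}\mathsf a_j$, compactly supported in $\eta$, with $P^*(e^{i\lambda\varphi}\mathsf a)=O(\lambda^{-\infty})$. The equation for $\mathsf a_0$ is real, so we can take $\mathsf a_0>0$ along the rays $\gamma_\omega$. Fix a non-zero smooth $\psi\ge0$ with compact support in $\{1<\rho<2,\ |\theta|<\theta_0/2\}$, and set
\[
\Phi(t,\eta)=\lambda^{2n}\int e^{i\lambda\varphi}\,\mathsf a\,\psi\,d\xi .
\]
Then $P^*\Phi=O(\lambda^{-\infty})$, and the following properties hold.

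\begin{itemize}
\item[($\Phi$1)] $\Phi=O(\lambda^{-\infty})$ away from the rays $\eta=\gamma_\omega(T-t)$ with $\rho\omega\in\operatorname{supp}\psi$ for some $\rho$. For $T-t\le2/\lambda$ we have $\lambda\|\Phi(t)\|_{L^1}+\|\Phi_t(t)\|_{L^1}\lesssim1$.

\item[($\Phi$2)] $\|\Phi(t)\|_{H^{-\sigma}(\R^{2n+1})}\lesssim\lambda^{n-1/2-\sigma}$ for every $\sigma\ge0$.

\item[($\Phi$3)] For $t\le T/2$ and near $\Gamma$,
\[
\Phi=\lambda^n\int e^{-i\lambda\rho\tilde\phi}\,b(t,\eta,\rho;\lambda)\,d\rho+O(\lambda^{-\infty}).
\]
Here $\tilde\phi=\phi+O(\phi^2)$ is smooth, $b=b_0+O(1/\lambda)$ in $\mathcal C^\infty$, and $b$ is supported in $1<\rho<2$. On $\Gamma$, $b_0$ is a fixed non-zero constant times a positive function times $\psi(\rho\omega)$.
\end{itemize}

Property ($\Phi$1) follows by integration by parts in $\xi$. For its second part, note that $\lambda(\varphi-\eta\cdot\xi)$ has bounded $\xi$-derivatives when $T-t\le2/\lambda$.

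For $\sigma=0$, ($\Phi$2) follows from H\"ormander's bound $O(\lambda^{-(2n+1)/2})$ for the $L^2$ operator norm of a non-degenerate oscillatory integral \cite[Theorem 2.1.1]{So}. Since $\nabla_\eta\varphi\ne0$, the part of $\Phi$ with frequencies below $c\lambda$ is $O(\lambda^{-\infty})$. This gives the general case.

For ($\Phi$3), differentiate $\nabla_\xi\varphi(t,\gamma_\omega(T-t),\omega)=0$ in $\omega$. The map $\omega\mapsto\gamma_\omega(T-t)$ is an embedding, so $\partial_\xi^2\varphi$ has rank $2n$. By homogeneity its kernel is spanned by $\xi$. Hence the Hessian of $\varphi$ in the $2n$ variables $\omega$ is non-degenerate, and its signature is constant by connectedness. Stationary phase in $\omega$ \cite[Theorem 7.7.6]{Ho} gives the stated form. The critical value vanishes on $\Gamma$ and has spatial differential $\rho\,d\varrho$ there, so it equals $-\rho(\phi+O(\phi^2))$.

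\subsection{Proof of Proposition \ref{infl}}

Let $\lambda=\e^{-k}$, where $k(n-1-p)>p$. Choose $J$ so large that the bound in Lemma \ref{apr}(iii) is $o(1/\lambda)$. Choose $\sigma<p+\frac12$ with $k(p+\frac12-\sigma)<\nu$. Let $\zeta_\lambda(t)$ be a cut-off at scale $1/\lambda$, equal to $1$ for $T-t\ge2/\lambda$ and to $0$ for $T-t\le1/\lambda$. Consider
\[
I=\lambda^{p+1-n}\int_{-2\ell}^T\int|u/\e|^p\,\zeta_\lambda\Phi\,d\eta\,dt .
\]
The function $W$ has zero data, so the double integral equals $\mu^{-1}\iint WP^*(\zeta_\lambda\Phi)$. By ($\Phi$1), $\|P^*(\zeta_\lambda\Phi)\|_{L^1}\lesssim1$. Therefore
\begin{equation}\label{zero}
|I|\lesssim\lambda^{p+1-n}\e^{-p}\longrightarrow0 .
\end{equation}
We now compute the limit of $I$ in a second way.

\emph{Times $t\ge T/2$.} The terms $(1-\kappa)|u/\e|^p$ and $\kappa|B_\e|^p$ contribute $O(\lambda^{-\infty})$, by ($\Phi$1) and ($\Phi$2) respectively. By Lemma \ref{apr}(ii) and ($\Phi$2), the remaining term contributes $O(\e^\nu\lambda^{p+1/2-\sigma})=o(1)$.

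\emph{Times $t\le T/2$.} Use $x=\tilde\phi$ and $\omega$ as space coordinates. Absorb the Jacobian, and a cut-off to small $x$, into $b$. By ($\Phi$1) and ($\Phi$3), the contribution of these times is $\iint_{|\theta|\le\theta_0/2}\mathcal J\,d\omega\,dt+o(1)$, where
\[
\mathcal J(t,\omega)=\lambda^{p+1}\int|u/\e|^p\,k_\lambda(x)\,dx,\qquad k_\lambda(x)=\int e^{-i\lambda\rho x}b\,d\rho .
\]
We have $|k_\lambda(x)|\lesssim(1+\lambda|x|)^{-N}$ for all $N$. Since $\rho>1$, all moments of $k_\lambda$ are $O(\lambda^{-\infty})$.

By Lemma \ref{apr}(i), $u/\e\to B$ in $\mathcal C^\alpha$, with $\alpha>p$. By Taylor's formula, $|u/\e|^p$ differs from a polynomial in $x$ with bounded coefficients by $O(|x|^p)$. Hence $\mathcal J=O(1)$, uniformly in $(t,\omega)$.

If $t\notin[-\ell,0]$, then $B\ne0$ at $x=0$ by (B2). The Taylor remainder is then $O(|x|^\alpha)$, and $\mathcal J\to0$.

If $-\ell<t<0$, then parts (i) and (iii) of Lemma \ref{apr} show that $\lambda(u/\e)(x/\lambda)$ converges to $x\,\partial_\phi B|_\Gamma$ and is $O(1+|x|)$. For $\rho>0$, the Fourier transform of $|x|^p$ is $C\sin(\pi p/2)\rho^{-p-1}$ with $C\ne0$. Hence
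\[
\mathcal J\longrightarrow C\sin\frac{\pi p}2\;\big|\partial_\phi B|_\Gamma\big|^p\int\rho^{-p-1}\,b_0|_\Gamma\,d\rho .
\]
Here $\sin(\pi p/2)\ne0$ because $p$ is not an even integer, and $\partial_\phi B\ne0$ by (B1). By ($\Phi$3), $b_0|_\Gamma$ has constant argument and is not identically zero.

By dominated convergence, $I$ has a non-zero limit. This contradicts \eqref{zero}. So for all small $\e$ our data have no solution bounded by $M$, and Proposition \ref{infl} is proved. \qed

\end{document}
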